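\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\imm}{\operatorname{imm}}

\begin{document}

\title[Gr\"obner bases and optimal immersions]{Gr\"obner bases, powers of $w_1$, and optimal immersions of Grassmann manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13P10, 14M15, 57R42 (primary), 55R40, 57R20 (secondary)}

\begin{abstract}
The mod 2 cohomology of the Grassmann manifold $G_{k,n}$ is the quotient of $\Z_2[w_1,\dots,w_k]$ by an ideal $I_{k,n}$ whose reduced grlex Gr\"obner basis is known. We study the larger family of ideals $I_{k,n}+(w_1^m)$. Their Hilbert series are determined for all $k$, $n$ and $m$, by finding the graded Jordan form of multiplication by $w_1$. This yields explicit Gr\"obner bases for all oriented Grassmannians of $4$-planes. We also prove that $G_{k,n}$ immerses into $\R^{2kn-k}$ for all $n\geq k\geq2$, and we determine exactly when this is optimal. In particular, the immersion dimension of $G_{k,n}$ is $2kn-k$ whenever $n$ is a power of two.
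\end{abstract}

\maketitle

\section{Introduction}

Let $G_{k,n}$ be the Grassmann manifold of $k$-dimensional subspaces of $\R^{n+k}$. By Borel \cite{Borel}, its mod 2 cohomology is the quotient of $\Z_2[w_1,\dots,w_k]$ by the ideal $I_{k,n}=(\overline w_{n+1},\dots,\overline w_{n+k})$. Petrovi\'c, Prvulovi\'c and Radovanovi\'c \cite{PPR} found the reduced Gr\"obner basis of $I_{k,n}$ for the grlex ordering, and later treated integer coefficients and flag manifolds \cite{PPR2,PPR3}. Their basis decides whether a class is zero. It does not show which classes are divisible by a given power of $w_1$. That question concerns the ideals $I_{k,n}+(w_1^m)$. For large $m$ this is $I_{k,n}$ itself. For $m=1$ the quotient is the subalgebra generated by the Stiefel-Whitney classes in the cohomology of the oriented Grassmannian $\widetilde G_{k,n}$.

For $m=1$ and $k=3$, Gr\"obner bases were found by Fukaya \cite{Fukaya} for $n=2^t-4$, and by Colovi\'c and Prvulovi\'c \cite{CP} in general. For $k=4$ the results known to us require $n+4$ to be close to a power of two \cite{CJP,JOPS}; see also \cite{Subotic}. The mod 2 Betti numbers of $\widetilde G_{k,n}$ were obtained by Ozawa \cite{Ozawa} through Morse theory, and a survey can be found in \cite{MW}.

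Theorem \ref{main} gives, by an explicit recursion, the graded Jordan form of multiplication by $w_1$ on $H^*(G_{k,n};\Z_2)$ for all $k$ and $n$. Equivalently, it gives the Hilbert series of all the ideals $I_{k,n}+(w_1^m)$. From it we derive a Gr\"obner basis for $I_{4,n}+(w_1)$ for every $n$ (Theorem \ref{basis}). The Jordan block sizes for $k=2$ are due to Korhonen \cite{Korhonen}, and the number of blocks for $k=3$ is contained in \cite{NT}. The form of our recursion was suggested by the theorem of Himstedt and Symonds \cite{HS} on exterior powers of modules for cyclic $2$-groups, which concerns a different action.

The second theorem of \cite{PPR} states that $G_{5,n}$ immerses into $\R^{10n-3}$ when $8$ divides $n$. For $n$ a power of two it leaves three possible values for the immersion dimension. We prove that every $G_{k,n}$ with $n\geq k\geq2$ immerses into $\R^{2kn-k}$. This is optimal if and only if $k$ or $n$ is divisible by a power of two which is at least $n-k$ (Theorem \ref{immersion}). For $k=5$ we obtain $10n-5$ with no condition on $n$, and this is the exact value in the case left open in \cite{PPR}.

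The paper is arranged as follows. Section 2 recalls what we need about the cohomology algebra. In Section 3 we find the Jordan form and the Gr\"obner bases; for $k\geq5$ we obtain the Hilbert series but not an explicit basis. Section 4, on immersions, does not depend on the results of Section 3.

\section{The cohomology algebra $H^*(G_{k,n};\Z_2)$}

Throughout, $N=n+k$ and $\deg w_i=i$, and $1$ counts as a power of two. For $0\leq k\leq N$ we write $R_{k,N}=H^*(G_{k,N-k};\Z_2)$, and we put $R_{k,N}=0$ for $k>N$. The Poincar\'e polynomial $P_{k,N}(t)$ of $R_{k,N}$ is the Gaussian binomial coefficient $\binom Nk_t$.

Regard the $w_i$ as the elementary symmetric polynomials in $x_1,\dots,x_k$. Let $\sigma_\lambda$ be the Schur polynomial of the partition $\lambda=(\lambda_1,\dots,\lambda_k)$. The following facts are standard \cite{Fulton}.
\begin{itemize}
\item The $\sigma_\lambda$ form a basis of $\Z_2[w_1,\dots,w_k]$, and those with $\lambda_1>n$ span $I_{k,n}$. For $n<0$ we take this as the definition of $I_{k,n}$.
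\item We have $\sigma_{(p,0,\dots,0)}=\overline w_p$ and $w_k\sigma_\lambda=\sigma_{\lambda+(1,\dots,1)}$. If $\lambda_k=0$, then setting $w_k=0$ in $\sigma_\lambda$ gives the corresponding Schur polynomial in $k-1$ variables.
\item The product $w_1\sigma_\lambda$ is the sum of all $\sigma_\mu$ with $\mu$ obtained from $\lambda$ by adding one box.
\end{itemize}

Let $V$ be the graded vector space with basis $y_0,\dots,y_{N-1}$, where $\deg y_a=a$, and put $y_a=0$ for $a\geq N$. Its exterior algebra $\Lambda V$ is commutative, since we work over $\Z_2$. Let $E$ be the derivation of $\Lambda V$ with $Ey_a=y_{a+1}$. By the facts above,
\begin{equation}\label{model}
\sigma_\lambda\longmapsto y_{\lambda_k}\,y_{\lambda_{k-1}+1}\cdots y_{\lambda_1+k-1}
\end{equation}
is a linear isomorphism $R_{k,N}\to\Lambda^kV$. It raises degrees by $\binom k2$ and carries multiplication by $w_1$ to $E$.

By a \emph{module} we mean a finite-dimensional graded $\Z_2[E]$-module, with $\deg E=1$. Homomorphisms preserve degrees. The \emph{string} $[a,b]$ is the cyclic module which is one-dimensional in degrees $a,\dots,b$ and zero elsewhere. Its \emph{length} is $b-a+1$. Every module is a direct sum of strings, and these are uniquely determined. We regard $R_{k,N}$ as a module with $E=w_1$.

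The strings are related to Gr\"obner bases as follows. Take any term ordering which compares degrees first and, in equal degree, regards the term with the smaller exponent of $w_1$ as the greater one. A term is \emph{standard} for an ideal if it is not the leading term of any of its elements. The standard terms for $I_{k,n}$ split into \emph{columns} $W,Ww_1,\dots,Ww_1^{l-1}$, where $W$ does not involve $w_1$. To such a column we assign the interval $[\deg W,\deg W+l-1]$.

\begin{proposition}\label{columns}
The intervals assigned to the columns are exactly the strings of $R_{k,N}$. The quotient by $I_{k,n}+(w_1^m)$ has Hilbert series
\[\sum_{[a,b]}\bigl(t^a+t^{a+1}+\dots+t^{\min(b,\,a+m-1)}\bigr),\]
where the sum runs over these strings.
\end{proposition}

\begin{proof}
The formula is clear, since the quotient is $R_{k,N}/E^mR_{k,N}$. Let $f\in I_{k,n}$ and $w_1^mg$ be homogeneous of the same degree. If the leading term of $f+w_1^mg$ is not divisible by $w_1^m$, then it is the leading term of $f$. Hence the standard terms for $I_{k,n}+(w_1^m)$ are the standard terms for $I_{k,n}$ not divisible by $w_1^m$. So the formula also holds with columns in place of strings. The series for all $m$ together determine the intervals.
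\end{proof}

Let $J_{k,N}\subseteq\Z_2[w_2,\dots,w_k]$ be the image of $I_{k,N-k}$ under $w_1\mapsto0$. The quotient by $J_{k,N}$ has Hilbert series $C_{k,N}(t)=\sum_{[a,b]}t^a$. Its dimension $\tau_k(N)=C_{k,N}(1)$ is the number of strings.

We close this section with the known result for $k=3$. Let $M\geq2$, and let $u$ be a power of two with $2u\leq M+1$. Define integers $q,\rho,e,p$ by
\begin{equation}\label{digits}
M+1=2uq+\rho,\quad 0\leq\rho<2u,\quad e=\max(\rho-u,0),\quad p=u(2q+1)-3.
\end{equation}
Let $g_p\in\Z_2[w_2,w_3]$ be the polynomial $\overline w_p$ for $k=3$, with $w_1=0$.

\begin{theorem}[{\cite[Section 3]{CP}}]\label{three}
The polynomials $w_3^eg_p$, one for each $u$, form a Gr\"obner basis for $J_{3,M}$ in the lexicographic ordering with $w_2>w_3$. The leading term of $w_3^eg_p$ is $w_2^{u(q-1)}w_3^{e+u-1}$.
\end{theorem}

In \cite{CP} it is assumed that $M\geq7$. For $M=2,3,4,5,6$ the ideals are $(1)$, $(w_2,w_3)$, $(w_2,w_3)$, $(w_2^2,w_3)$ and $(w_2^2,w_3^2)$, and the stated polynomials are exactly these generators.

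\section{Gr\"obner bases}

For $N\geq2$, let $h$ be the power of two with $h<N\leq2h$, and put
\[s=N-h,\qquad r=2h-N=h-s.\]
We shall express the strings of $R_{k,N}$ through those of the modules $R_{j,r}$.

In characteristic two the square of a derivation is a derivation. Hence $d=E^h$ is the derivation of $\Lambda V$ with $dy_a=y_{a+h}$, and $d^2=E^{2h}=0$. From now on all modules satisfy $E^{2h}=0$. A module is called \emph{free} if all its strings have length $2h$. We write $X\simeq X'$ if $X$ and $X'$ have the same strings of length less than $2h$.

For a module $X$ put $H(X)=\ker d/\operatorname{im}d$, which is again a module. A string of length $l$ has homology of dimension $\min(l,2h-l)$, so $X$ is free if and only if $H(X)=0$. On a tensor product $E$ acts by the Leibniz rule, and then so does $d$. Thus $H(X\otimes X')=H(X)\otimes H(X')$. In particular, the tensor product of a free module with any module is free.

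For a string of length less than $2h$ put
\[[a,b]^*=[b-h+1,\,a+h-1].\]
This operation is an involution. Let $L=[0,0]^*=[1-h,h-1]$. Then $H(L)=[0,0]$, spanned by the image of the generator under $E^{h-1}$.

\begin{lemma}\label{stable}
\begin{itemize}
\item[(a)] If a homomorphism $X\to X'$ induces an isomorphism on $H$, then $X\simeq X'$.
\item[(b)] If $[a,b]$ has length less than $2h$, then $L\otimes[a,b]\simeq[a,b]^*$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Embed $X$ in a free module $F$, and let $Q$ be the cokernel of the injection $X\to X'\oplus F$. The long exact sequence gives $H(Q)=0$. So $Q$ is free, and $X\oplus Q\cong X'\oplus F$.

(b) The module $L\otimes[a,b]$ is the kernel of the surjection from the free module $[-h,h-1]\otimes[a,b]$ onto $[-h,-h]\otimes[a,b]=[a-h,b-h]$. The module $[a,b]^*$ is the kernel of the surjection from the free module $[a-h,a+h-1]$ onto $[a-h,b-h]$. Now apply Schanuel's lemma.
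\end{proof}

Let $U=H(V)$. It has the classes of $y_s,\dots,y_{h-1}$ as a basis, so $U=[s,h-1]$, or $U=0$ if $r=0$. Note that $d=0$ on $\Lambda U$. For $0\leq a<s$ let $z_a$ be the class of the cycle $y_ay_{a+h}$.

\begin{lemma}\label{homology}
For all $a\geq0$,
\begin{equation}\label{pair}
E^{h-1}(y_ay_{a+1})=y_ay_{a+h}.
\end{equation}
Moreover, $H(\Lambda V)=\Lambda U\otimes\Z_2[z_0,\dots,z_{s-1}]/(z_0^2,\dots,z_{s-1}^2)$, and $Ez_a=0$.
\end{lemma}

\begin{proof}
All the numbers $\binom{h-1}{i}$, $0\leq i<h$, are odd. So the left-hand side of \eqref{pair} is $\sum_{i=0}^{h-1}y_{a+i}y_{a+h-i}$. For $i>0$ the terms $i$ and $h-i$ cancel, except for a possible middle term, which is a square and hence zero. This proves \eqref{pair}. It follows that $E(y_ay_{a+h})=d(y_ay_{a+1})$ is a boundary.

As a differential algebra, $\Lambda V$ is the tensor product of $\Lambda(y_s,\dots,y_{h-1})$, on which $d=0$, and the algebras $\Lambda(y_a,y_{a+h})$, $0\leq a<s$. The homology of the latter has basis $1,z_a$.
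\end{proof}

Let $\mathfrak z$ be the ideal of $H(\Lambda V)$ generated by the $z_a$, so that $H(\Lambda V)/\mathfrak z=\Lambda U$. In the next lemma we realize the generators of the homology by homomorphisms.

\begin{lemma}\label{maps}
There exist homomorphisms with the following properties.
\begin{itemize}
\item[(a)] $\alpha\colon L\otimes U\to V$ induces the identity of $U$ on homology.
\item[(b)] For $0\leq a<s$, $\zeta_a\colon L_a\to\Lambda^2V$ sends the generator of $H(L_a)$ to $z_a$. Here $L_a$ is $L$ with degrees raised by $2a+h$.
\item[(c)] $\beta\colon\Lambda^2U\to\Lambda^2V$ induces the identity of $\Lambda^2U$ modulo $\mathfrak z$ on homology.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $r>0$. Then $U^*=[0,N-1]=V$. By Lemma \ref{stable}(b), $L\otimes U$ is the sum of $V$ and a free module. Let $\alpha$ be the projection. It induces an automorphism of the string $U$, and the only such automorphism is the identity.

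(b), (c) The module $Z=\Lambda^2V$ is generated by the elements $y_ay_{a+1}$, since these correspond to the powers $w_2^a$ under \eqref{model}. By \eqref{pair},
\[E^{2h-1}(y_ay_{a+1})=d(y_ay_{a+h})=0,\]
so $E^{2h-1}Z=0$. For $a<s$ we define $\zeta_a$ by sending the generator of $L_a$ to $y_ay_{a+1}$. Then (b) follows from \eqref{pair}.

For $a<s$ the element
\[E^{2h-2}(y_ay_{a+1})=E^{h-1}(y_ay_{a+h})=\sum_{i=0}^{h-1}y_{a+i}\,y_{a+2h-1-i}\]
is nonzero, because $y_{a+h-1}y_{a+h}$ occurs in it exactly once. These $s$ elements have distinct degrees. Therefore the $\zeta_a$ map $\bigoplus_aL_a$ isomorphically onto a submodule $Z'$ of $Z$. This submodule is free over the self-injective algebra $\Z_2[E]/(E^{2h-1})$, so $Z=Z'\oplus Z''$ for some submodule $Z''$.

The quotient $Z/Z'$ is generated by the $y_ay_{a+1}$ with $a\geq s$, and these are killed by $E^{h-1}$ by \eqref{pair}. Hence $d=0$ on $Z''$, and $H(Z'')=Z''$. Since $H(Z')$ is the span of the $z_a$, the map $Z''\to H(Z)/H(Z')=\Lambda^2U$ is an isomorphism. Let $\beta$ be its inverse.
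\end{proof}

\begin{proposition}\label{powers}
Let $j\geq0$, and let $\varepsilon\in\{0,1\}$ be congruent to $j$ modulo $2$. There is a homomorphism $\pi_j\colon L^{\otimes\varepsilon}\otimes\Lambda^jU\to\Lambda^jV$ which induces the identity of $\Lambda^jU$ modulo $\mathfrak z$ on homology.
\end{proposition}

\begin{proof}
For even $j$ we use the Pfaffian
\[\pi_j(u_1\cdots u_j)=\sum\prod_{\{a,b\}}\beta(u_au_b).\]
The sum runs over the partitions of $\{1,\dots,j\}$ into pairs, and the product over the pairs of a partition. The right-hand side is multilinear and symmetric. It vanishes when $u_1=u_2$: the partitions containing $\{1,2\}$ contribute zero, and the others cancel under the transposition of $1$ and $2$. So $\pi_j$ is well defined. It commutes with $E$ by the Leibniz rule. Modulo $\mathfrak z$, each summand represents $u_1\cdots u_j$, and the number $1\cdot3\cdots(j-1)$ of summands is odd.

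For odd $j$ put
\[\pi_j(l\otimes u_1\cdots u_j)=\sum_{a=1}^j\alpha(l\otimes u_a)\,\pi_{j-1}(u_1\cdots\widehat{u_a}\cdots u_j).\]
This is a homomorphism, since the comultiplication $\Lambda^jU\to U\otimes\Lambda^{j-1}U$ is one. On homology, modulo $\mathfrak z$, it is multiplication by the odd number $j$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{main}
Let $N\geq2$ and $k\geq0$. For $A\subseteq\{0,\dots,s-1\}$ put $i=|A|$ and $j=k-2i$, and if $j\geq0$ put
\[c=c(A)=ih+js+\binom j2-\binom k2+2\sum_{a\in A}a.\]
All strings of $R_{k,N}$ have length at most $2h$. Those of length less than $2h$ are the following, one for each $A$ with $0\leq j\leq r$ and each string $[a,b]$ of $R_{j,r}$:
\[
\begin{cases}
[a+c,\ b+c], & \text{if $i+j$ is even},\\
[b+c-h+1,\ a+c+h-1], & \text{if $i+j$ is odd}.
\end{cases}
\]
If $P'(t)$ is the Poincar\'e polynomial of their sum, then the number of strings $[a,a+2h-1]$ is the coefficient of $t^a$ in $(1-t)(P_{k,N}-P')/(1-t^{2h})$.
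\end{theorem}

\begin{proof}
For each $A$ with $0\leq j\leq r$ let
\[X_A=\Bigl(\bigotimes_{a\in A}L_a\Bigr)\otimes L^{\otimes\varepsilon}\otimes\Lambda^jU,\]
with $\varepsilon$ as in Proposition \ref{powers}. Apply the maps $\zeta_a$ and $\pi_j$, and multiply the results in $\Lambda V$. This gives a homomorphism $X_A\to\Lambda^kV$. On homology it sends $v\in\Lambda^jU$ to $v\prod_{a\in A}z_a$ modulo $\mathfrak z^{i+1}$.

By Lemma \ref{homology}, $H(\Lambda^kV)$ is the direct sum of the spaces $\Lambda^jU\cdot\prod_{a\in A}z_a$. So the map $\bigoplus_AX_A\to\Lambda^kV$ is unitriangular on homology, and it induces an isomorphism. Lemma \ref{stable}(a) gives $\Lambda^kV\simeq\bigoplus_AX_A$.

By \eqref{model}, $\Lambda^jU$ is $R_{j,r}$ with degrees raised by $js+\binom j2$. Its strings have length at most $h$. Up to a further shift by $\sum_{a\in A}(2a+h)$, the module $X_A$ is $L^{\otimes(i+\varepsilon)}\otimes\Lambda^jU$. By Lemma \ref{stable}(b), its strings of length less than $2h$ arise by applying the involution $*$ to the strings of $\Lambda^jU$ exactly $i+\varepsilon$ times. Lowering degrees by $\binom k2$ gives the stated list. All remaining strings have length $2h$, and the last assertion follows.
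\end{proof}

Since $r<N$, and since $R_{0,0}$, $R_{0,1}$ and $R_{1,1}$ are equal to $[0,0]$, the theorem determines all strings of all $R_{k,N}$. By Proposition \ref{columns} it also determines the columns of standard terms for $I_{k,n}$ and the Hilbert series of every $I_{k,n}+(w_1^m)$. For example, the strings of $R_{3,6}$ are $[3,4]$, $[5,6]$, $[0,7]$ and $[2,9]$.

Let us write out the case $m=1$. Put
\[Q_i=\sum_{|A|=i}t^{c(A)}=t^{\,i(h-i)+j(s-2i)}\binom si_{t^2}.\]
Since $(1-t)P_{k,N}=\sum_{[a,b]}(t^a-t^{b+1})$, we have
\[(1-t^{2h})C_{k,N}=(1-t)P_{k,N}+\sum_{[a,b]}(t^{b+1}-t^{a+2h}).\]
Strings of length $2h$ contribute nothing to the last sum. Substituting the other strings from Theorem \ref{main}, we get
\begin{equation}\label{series}
C_{k,N}=\sum_{\rm even}Q_iC_{j,r}+\frac{1-t}{1-t^{2h}}\Bigl(P_{k,N}-\sum_{\rm even}Q_iP_{j,r}+t^h\sum_{\rm odd}Q_iP_{j,r}\Bigr).
\end{equation}
Here the sums run over $i,j\geq0$ with $2i+j=k$ and with $i+j$ of the indicated parity. By the Gysin sequence and Poincar\'e duality, the mod 2 Poincar\'e polynomial of $\widetilde G_{k,n}$ is $C_{k,N}(t)+t^{kn}C_{k,N}(t^{-1})$.

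\begin{lemma}\label{count}
For $N\geq4$ we have $\tau_4(N)=\tau_4(r)+\sum_{M=h}^{N-1}\tau_3(M)$.
\end{lemma}

\begin{proof}
Put $\kappa=(h-1)(h-2)/6$. Letting $t\to1$ in \eqref{series} and expanding with $N=h+s$ and $r=h-s$, we find
\begin{align*}
\tau_3(N)&=s\tau_1(r)+\frac1{2h}\left(\binom N3+\binom r3-sr\right)=s\tau_1(r)+\kappa+\binom s2,\\
\tau_4(N)&=\tau_4(r)+\binom s2+\frac1{2h}\left(\binom N4-\binom r4+s\binom r2-\binom s2\right)\\
&=\tau_4(r)+s\kappa+\binom{s+1}3.
\end{align*}
Now $\tau_1(r)=1$ for $r>0$, and $\tau_1(0)=0$. So the first formula gives $\tau_3(h+a)=\kappa+\binom{a+1}2$ for $0<a<h$. Applied with $h/2$ in place of $h$ and with $r=0$, it gives the same equality for $a=0$. Sum over $0\leq a<s$ and compare with the second formula.
\end{proof}

We order the terms of $\Z_2[w_2,w_3,w_4]$ by degree. In equal degree the greater term is the one with the smaller exponent of $w_4$, and if these exponents agree, the one with the smaller exponent of $w_3$.

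\begin{definition}\label{defF}
For $M,u,e,p$ as in \eqref{digits}, let $f_{M,u}\in\Z_2[w_2,w_3,w_4]$ be the Schur polynomial $\sigma_{(p+e,e,e,0)}$ with $w_1=0$. Put $F_N=\{1\}$ for $N\leq3$, and for $N\geq4$ put
\[F_N=\{w_4^{N-1-M}f_{M,u}\mid h\leq M<N,\ 2u\leq M+1\}\ \cup\ w_4^sF_r,\]
where $u$ runs over powers of two.
\end{definition}

Modulo $w_4$ we have $f_{M,u}=w_3^eg_p$. By Theorem \ref{three}, the leading term of $w_4^{N-1-M}f_{M,u}$ is therefore
\begin{equation}\label{leading}
w_2^{u(q-1)}w_3^{e+u-1}w_4^{N-1-M}.
\end{equation}

\begin{theorem}\label{basis}
For every $N$, the set $F_N$ is a Gr\"obner basis for $J_{4,N}$.
\end{theorem}

\begin{proof}
We use induction on $N$. For $N\leq3$ the ideal is $(1)$, so let $N\geq4$.

We first show that $F_N\subseteq J_{4,N}$. The polynomial $w_4^{N-1-M}f_{M,u}$ comes from a Schur polynomial with $\lambda_1=p+e+N-1-M$. By \eqref{digits},
\[p+e=M-2+\max(\rho,u)-\rho\geq M-2.\]
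So $\lambda_1>N-4$, and the polynomial lies in $J_{4,N}$.

For the remaining elements it suffices to prove that $w_4^sJ_{4,r}\subseteq J_{4,N}$. The ideal $J_{4,r}$ is spanned by the images of the $\sigma_\lambda$ with $\lambda_1+3\geq r$. For such $\lambda$, the isomorphism \eqref{model} sends $w_4^s\sigma_\lambda$ to a product $y_{a_1}y_{a_2}y_{a_3}y_{a_4}$ with all $a_i\geq s$ and with $a_4\geq h$. Since $dy_a=0$ for $a\geq s$, this product equals $d(y_{a_1}y_{a_2}y_{a_3}y_{a_4-h})$. It is thus in the image of $E$, as required.

Now consider the terms divisible by no leading term of an element of $F_N$. For $h\leq M<N$, at most $\tau_3(M)$ of them contain $w_4$ with exponent $N-1-M$, by \eqref{leading} and Theorem \ref{three}. At most $\tau_4(r)$ of them are divisible by $w_4^s$, by the induction hypothesis. By Lemma \ref{count} there are at most $\tau_4(N)$ such terms in all. They include the standard terms for $J_{4,N}$, whose number is exactly $\tau_4(N)$. So the two sets coincide, and $F_N$ is a Gr\"obner basis.
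\end{proof}

For instance, the leading terms of $F_8$ are
\[w_2^3,\ w_2^2w_3,\ w_3^3,\ w_2^2w_4,\ w_3^2w_4,\ w_2^2w_4^2,\ w_3w_4^2,\ w_2w_4^3,\ w_3w_4^3,\ w_4^4,\]
and they leave $7+4+2+1=14$ standard terms.

\begin{remark}
We have not found explicit Gr\"obner bases for $J_{k,N}$ when $k\geq5$. The proof above does not carry over unchanged, because the analogue of Lemma \ref{count} fails. For example, $\tau_6(10)=18$, while $\tau_6(6)+\tau_5(8)+\tau_5(9)=22$.
\end{remark}

\section{Immersions}

In this section $n\geq k\geq2$, $\gamma$ is the canonical bundle over $G_{k,n}$, $T$ is the tangent bundle, and $\nu$ is the stable normal bundle. We write $\imm(G_{k,n})$ for the least $p$ such that $G_{k,n}$ immerses into $\R^p$.

We use two classical results on a closed manifold of dimension $D$.
\begin{itemize}
\item (Hirsch \cite{Hirsch}.) If $p>D$ and there is a continuous map from the tangent bundle to $\R^p$ which is linear and injective on each fibre, then the manifold immerses into $\R^p$.
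\item (Haefliger and Hirsch \cite{HH}.) If $2p>3D$, the same conclusion holds when there is a continuous map $\varphi$ from the nonzero tangent vectors to $\R^p\setminus\{0\}$ with $\varphi(-v)=-\varphi(v)$.
\end{itemize}

Call a pair of integers $0\leq k\leq n$ \emph{extremal} if $k$ or $n$ is divisible by a power of two which is at least $n-k$. The following lemma is a Stiefel-Whitney class computation of the kind made by Hiller and Stong \cite{HiS}, to whom the lower bounds of this type are due. We need both of its implications.

\begin{lemma}\label{number}
The class $w_k\cdot w_{kn-k}(\nu)$ is nonzero if and only if $(k,n)$ is extremal.
\end{lemma}

\begin{proof}
We have $T\oplus(\gamma\otimes\gamma)\cong N\gamma$. So the class in question is $c\,\sigma_{(n,\dots,n)}$, where $c$ is the coefficient of $\sigma_{(n,\dots,n)}$ in the integral symmetric power series
\[f=\prod_{a<b}(1+x_a+x_b)^2\prod_ax_a(1+x_a)^{-N}.\]
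Let $\Delta(x)=\prod_{a<b}(x_a-x_b)$. By the bialternant formula, the coefficient of $(x_1\cdots x_k)^{N-1}$ in $\Delta(x)^2f$ is $\pm k!\,c$. With $v_a=x_a+x_a^2$ we have
\[\Delta(x)^2f=\Delta(v)^2\prod_ax_a(1+x_a)^{-N}.\]
Expanding both Vandermonde determinants gives $c=\pm\det(c_{a+b})_{0\leq a,b<k}$. Here $c_e$ is the coefficient of $x^{N-1}$ in $x(1+x)^{-N}(x+x^2)^e$. Thus $c_e=\pm\binom{2p-1}{p-1}$ with $p=N-1-e\geq1$, and this number is odd exactly when $p$ is a power of two.

So $c\equiv\delta(k,n)\pmod 2$, where $\delta(k,n)\in\Z_2$ is the determinant of the $k\times k$ matrix whose entry $(a,b)$ is $1$ if $N-1-a-b$ is a power of two, and $0$ otherwise. We show by induction on $k$ that, for all $0\leq k\leq n$, we have $\delta(k,n)=1$ exactly for the extremal pairs. This is clear for $k=0$. Let $k\geq1$, let $h$ be the power of two with $h<N\leq2h$, and put $s=N-h$.

Suppose that $n>h$. In row $0$ the numbers $N-1-b$ lie strictly between $h$ and $2h$, so $\delta(k,n)=0$. Also $0<k<h<n<2h$. A power of two dividing $k$ or $n$ then divides $h-k$ or $n-h$, so it is less than $n-k$. Hence the pair is not extremal.

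Suppose that $n\leq h$, so that $1\leq s\leq k$. In a row $a\leq(s-1)/2$ we have
\[2h>N-1-a-b\geq n-a>h/2.\]
So the only nonzero entry of this row is in column $s-1-a$. The same holds with rows and columns interchanged. Expand along these rows and along the columns $b<(s-1)/2$. This deletes the first $s$ rows and the first $s$ columns, and gives
\[\delta(k,n)=\delta(k-s,n-s)=\delta(h-n,h-k).\]
The difference $n-k$ is unchanged, and the least power of two which is at least $n-k$ divides $h$. Therefore $(k,n)$ is extremal if and only if $(h-n,h-k)$ is.
\end{proof}

\begin{theorem}\label{immersion}
Let $n\geq k\geq2$. Then $G_{k,n}$ immerses into $\R^{2kn-k}$. It immerses into $\R^{2kn-k-1}$ if and only if $(k,n)$ is not extremal.
\end{theorem}

\begin{proof}
Put $m=2kn-k$. A tangent vector at $P\in G_{k,n}$ is a linear map $\phi\colon P\to P^\perp$. Extend $\phi$ by zero on $P^\perp$ and send it to $\phi-\phi^t$. This identifies $T_P$ with the space of skew-symmetric $N\times N$ matrices $S$ such that $SP\subseteq P^\perp$ and $SP^\perp\subseteq P$. It is the map behind Lam's immersion into $\R^{\binom N2}$ \cite{Lam}. The point of our proof is that all these matrices have rank at most $2k$.

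Let $X$ be the set of real skew-symmetric $N\times N$ matrices of rank at most $2k$, and let $Y$ be its projectivization. A matrix of rank $2j$ is a nondegenerate skew form on a $2j$-dimensional subspace. So such matrices form a manifold of dimension
\[2j(N-2j)+\binom{2j}2=j(2N-2j-1).\]
This number is $m$ for $j=k$, and it drops by $2N-4j+1>0$ when $j$ is replaced by $j-1$. Thus $Y$ is a finite union of manifolds of dimension at most $m-1$.

Consider the linear maps from the space of skew-symmetric matrices to $\R^m$. Those which vanish on a given point of $Y$ form a subspace of codimension $m$. By Sard's theorem, almost every such map is therefore nonzero on $X\setminus\{0\}$. It is then injective on each $T_P$. Since $m>kn$, Hirsch's theorem gives an immersion into $\R^m$.

If $(k,n)$ is extremal, then $w_{kn-k}(\nu)\neq0$ by Lemma \ref{number}, so there is no immersion into $\R^{m-1}$.

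Assume now that $(k,n)$ is not extremal. Then $n\geq k+2$. The space $Y$ is a compact polyhedron of dimension $m-1$. Its open subset $Y^0$ of matrices of rank $2k$ is a manifold. It is connected, because for $N>2k$ it is a single orbit of $GL_N^+(\R)$. Moreover, $\dim(Y\setminus Y^0)\leq m-6$. Hence
\begin{equation}\label{top}
H^{m-1}(Y;\mathcal A)\cong H^{m-1}_c(Y^0;\mathcal A)
\end{equation}
for every local system $\mathcal A$ on $Y$. In particular, $H^{m-1}(Y;\Z_2)\cong\Z_2$, generated by the class $\omega$ dual to a point of $Y^0$. Let $\xi$ be the tautological line bundle over $Y$, and let $x=w_1(\xi)$. We claim that $x^{m-1}=0$.

Let $\psi\colon\mathbb P(T)\to Y$ be the natural map. It pulls $\xi$ back to the tautological line bundle of $\mathbb P(T)$. The Gysin formula for a projective bundle and Lemma \ref{number} give
\begin{equation}\label{zero}
\langle w_k\cdot\psi^*x^{m-1},[\mathbb P(T)]\rangle=\langle w_k\cdot w_{kn-k}(\nu),[G_{k,n}]\rangle=0.
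\end{equation}

On the other hand, by Sard's theorem we can choose a regular value $[S]\in Y^0$ of $\psi$ such that $S^2$ has $k$ distinct nonzero eigenvalues. The corresponding eigenspaces are planes $\Pi_1,\dots,\Pi_k$. If $S\in T_P$, then $P$ and $P^\perp$ are invariant under $S^2$, and $S$ interchanges $P\cap\Pi_a$ and $P^\perp\cap\Pi_a$. So each $P\cap\Pi_a$ is a line, and $P$ is the sum of these $k$ lines. Conversely, $S\in T_P$ for every such sum $P$. Thus $\psi^{-1}[S]$ is the torus $\prod_a\mathbb P(\Pi_a)$. Over it $\gamma$ is the sum of the $k$ tautological line bundles, so $w_k$ is nonzero on it. This torus is Poincar\'e dual to $\psi^*\omega$, and therefore
\[\langle w_k\cdot\psi^*\omega,[\mathbb P(T)]\rangle=1.\]
Comparison with \eqref{zero} shows that $x^{m-1}\neq\omega$, which proves the claim.

The only obstruction to a nowhere zero section of $(m-1)\xi$ over $Y$ is its Euler class $e$, with twisted integer coefficients. This class reduces to $x^{m-1}=0$ modulo $2$. It satisfies $2e=0$, since the bundle has an automorphism reversing the orientations of the fibres. By \eqref{top} and Poincar\'e duality in $Y^0$, the group containing $e$ is $\Z$ or $\Z_2$, and in the second case reduction modulo $2$ is injective. In both cases $e=0$.

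A nowhere zero section of $(m-1)\xi$ gives an odd map $X\setminus\{0\}\to\R^{m-1}\setminus\{0\}$, and hence an odd map on the nonzero tangent vectors of $G_{k,n}$. Finally, $2(m-1)>3kn$, because $k(n-2)\geq4$. The theorem of Haefliger and Hirsch now gives an immersion into $\R^{m-1}$.
\end{proof}

The parity of the degree of the complex variety corresponding to $Y$ was studied in \cite{FK}; the proof above does not use those results.

Since $2kn-k=\binom N2-\binom{n-k}2$, Theorem \ref{immersion} improves Lam's immersion whenever $n\geq k+2$. It improves the bound given by Cohen's theorem \cite{Cohen} whenever $kn$ has fewer than $k$ ones in its binary expansion. For $k=2$ and $k=3$, obstruction theory gives lower dimensions for some congruence classes of $n$ \cite{PP2,PP3}. We do not determine $\imm(G_{k,n})$ for pairs which are not extremal.

Every pair with $n$ a power of two is extremal, so
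\[\imm(G_{k,2^t})=k(2^{t+1}-1)\qquad\text{for all }2\leq k\leq2^t.\]
For $k=5$ the extremal pairs are those with $n=5$, $n=6$ or $n$ a power of two. For these $\imm(G_{5,n})=10n-5$, which closes the gap $10n-5\leq\imm(G_{5,n})\leq10n-3$ left in \cite{PPR} for powers of two. For all other $n\geq5$, the manifold $G_{5,n}$ immerses into $\R^{10n-6}$.

\end{document}
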